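\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\val}{val}

\title{Non-deterministic Graph Property Testing via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph property is testable if a random sample of bounded size separates the graphs that have it from those that are far from having it. It is non-deterministically testable if this can be done once an edge coloring is supplied as a certificate. Lov\'asz and Vesztergombi showed, with graph limits, that the two notions coincide. Gishboliner and Shapira then obtained explicit tower-type bounds from the regularity lemma. We give a short proof that uses no graph limits, no form of the regularity lemma, and no earlier theorem on testing or sampling. Its bound is polynomial: if a certificate with $k$ colors can be tested by sampling $q$ vertices, then the property can be tested by sampling $O(q^{10}\log^5 k)$ vertices.

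The proof takes the best coloring of a random sample and uses its conditional distributions to color the whole graph. The error is bounded by three differences of entropies, each of which telescopes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph property is a class of finite graphs that is invariant under isomorphism. An $n$-vertex graph is \emph{$\epsilon$-far} from a property $\cP$ if no member of $\cP$ can be reached from it by changing fewer than $\epsilon n^2$ vertex pairs. We work with the same notions of testing as Gishboliner and Shapira \cite{GS}.

\begin{definition}\label{def:test}{\bf (Testable property)}
A property $\cP$ is \emph{testable} if for each $\epsilon>0$ there are an integer $q_{\cP}(\epsilon)$, the \emph{query complexity}, and a tester of the following form. The tester picks a uniformly random set of $q_{\cP}(\epsilon)$ vertices of the input, and its answer is determined by the isomorphism type of the subgraph they induce. Members of $\cP$ must be accepted, and graphs $\epsilon$-far from $\cP$ rejected, with probability at least $2/3$. Inputs with fewer than $q_{\cP}(\epsilon)$ vertices are read in full.
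\end{definition}

Testing of graph properties originates in \cite{GGR}, and the more general testers allowed there can be brought to this form \cite{GT}.

A \emph{$k$-colored graph} assigns a color from $[k]=\{1,\dots,k\}$ to each pair of its vertices. Definition \ref{def:test} applies equally to properties of $k$-colored graphs, with distance measured by the number of recolored pairs. For $1\le m<k$, a \emph{$(k,m)$-coloring} of a graph $G$ is a $k$-colored graph on $V(G)$ in which the pairs of color at most $m$ are exactly the edges of $G$.

\begin{definition}\label{def:nd}{\bf (Non-deterministically testable property)}
A property $\cQ$ of $k$-colored graphs \emph{certifies} $\cP$ if, for some $m$, the members of $\cP$ are exactly the graphs with a $(k,m)$-coloring in $\cQ$. We call $\cP$ \emph{non-deterministically testable} if some testable $\cQ$ certifies it.
\end{definition}

Lov\'asz and Vesztergombi introduced this notion and proved that certificates do not help.

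\begin{theorem}\label{thm:main}{\bf (\cite{LV})}
The non-deterministically testable graph properties are exactly the testable ones.
\end{theorem}

One inclusion is immediate, by taking $k=2$ and $m=1$. For the other, the proof in \cite{LV} passes to graph limits and gives no bound on $q_{\cP}$. The first effective proof is that of \cite{GS}. It combines Szemer\'edi's regularity lemma, a counting lemma, and a tester for regular partitions derived from \cite{AFNS,FN}, and its bound is of tower type. Karpinski and Mark\'o \cite{KM1}, working with graph parameters, reduced the loss to a triple exponential by means of a weaker regularity lemma.

Recently Carenini and Seth \cite{CS} obtained a polynomial loss for the closely related passage from testing to distance estimation. They use a counting lemma and a weak regularity argument to reduce to a constraint satisfaction problem, and then invoke the subsampling theorem of \cite{BCCFM}. Their main theorem concerns distance estimation, but it seems likely that their method can be adapted to Theorem \ref{thm:main}.

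Our purpose is to give a direct proof that needs none of these tools. It establishes Theorem \ref{thm:main} in the following effective form.

\begin{theorem}\label{thm:poly}
If a testable property $\cQ$ of $k$-colored graphs certifies $\cP$, then $\cP$ is testable with
\[
q_{\cP}(\epsilon)=O\bigl(q_{\cQ}(\epsilon)^{10}\log^5 k\bigr),
\]
where the implied constant is absolute.
\end{theorem}

The tester is the obvious one: it searches for a good coloring of its sample. The difficulty is that the good colorings of different samples need not agree with one another. We regard them as a single random object, and color the input in three rounds (a root, then vertex labels, then pairs), each time drawing from a conditional distribution of that object.

The ingredients have precedents. Maximizing over the colorings of a sample appears in the results on parameters in \cite{LV,KM1}. Conditioning on a few variables until the rest are nearly independent, with entropy as the potential, is the pinning or correlation rounding method \cite{Mo,BRS,RT}; see \cite{BGK} for its use in a finite de Finetti theorem. Labeling a vertex by its relation to a few sampled vertices goes back to \cite{GGR}, and is also used in \cite{Tao,CS}. The three rounds are modeled on the Aldous--Hoover representation of exchangeable arrays \cite{Al,Ho}. Our contribution is to apply pinning at all three levels at once, directly to the optimal colorings of the samples.

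Section \ref{sec:tools} recalls the facts we need about entropy and states two routine lemmas. Section \ref{sec:proof} contains the proof of the theorems, and Section \ref{sec:aux} the few lines needed for the two lemmas. Section \ref{sec:ext}, which is not needed for the theorems above, extends the argument to directed certificates and to hypergraphs.

\section{Tools and Preliminary Lemmas}\label{sec:tools}

All random variables take finitely many values, and logarithms are natural. The conditional entropy of $Y$ given $U$ is
\[
H(Y\mid U)=-\sum_{y,u}\Prob(Y=y,U=u)\log\Prob(Y=y\mid U=u).
\]
We use three textbook facts \cite[Chapters 2 and 11]{CT}.
\begin{itemize}
\item[(E1)] If $Y$ has at most $N$ possible values given each value of $U$, then $0\le H(Y\mid U)\le\log N$.
\item[(E2)] If $U$ is a function of $W$, then $H(Y\mid U)\ge H(Y\mid W)$.
\item[(E3)] (Pinsker's inequality) If $P,P'$ are distributions on a finite set and $\Delta=\sum_y P(y)\log\frac{P(y)}{P'(y)}$, then $|P(\mathcal E)-P'(\mathcal E)|\le\sqrt{\Delta/2}$ for every event $\mathcal E$.
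\end{itemize}

The first lemma bounds the error made by generating a random sequence while remembering only part of the past.

\begin{lemma}\label{lem:resample}
Let $Y_0,\dots,Y_N$ be random variables, and let $U_t=u_t(Y_0,\dots,Y_{t-1})$ for $1\le t\le N$, where the $u_t$ are functions. Generate $Y_0',\dots,Y_N'$ as follows. Draw $Y_0'$ from the distribution of $Y_0$. Then, for $t=1,\dots,N$, draw $Y_t'$ from the distribution of $Y_t$ conditioned on $U_t=u_t(Y'_0,\dots,Y'_{t-1})$, or arbitrarily if this event has probability zero. The probabilities of any event under the two sequences differ by at most $\sqrt{\Delta/2}$, where
\[
\Delta=\sum_{t=1}^N\bigl[H(Y_t\mid U_t)-H(Y_t\mid Y_0,\dots,Y_{t-1})\bigr].
\]
\end{lemma}

\begin{definition}\label{def:val}{\bf (Acceptance probability and value)}
Fix $k,m$ and an isomorphism-invariant family $\cB$ of $k$-colored graphs on $q$ vertices. For a $k$-colored graph $F$ with at least $q$ vertices, $\acc(F)$ is the fraction of $q$-subsets of $V(F)$ that induce a member of $\cB$. The \emph{value} $\val(G)$ of a graph $G$ is the maximum of $\acc(F)$ over the $(k,m)$-colorings $F$ of $G$. A coloring that attains the maximum is \emph{optimal}.
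\end{definition}

The second lemma says that sampling nearly preserves the acceptance probability of a \emph{fixed} coloring.

\begin{lemma}\label{lem:var}
Let $F$ be a $k$-colored graph with at least $s\ge 2q$ vertices, and let $S$ be a uniformly random $s$-subset of $V(F)$. Then $\acc(F[S])$ has mean $\acc(F)$ and variance at most $2q^2/s$.
\end{lemma}

\section{The Entropy Proof of Theorems \ref{thm:main} and \ref{thm:poly}}\label{sec:proof}

It suffices to prove Theorem \ref{thm:poly}. Fix $\epsilon>0$ and put $q=q_{\cQ}(\epsilon)$, where we may assume $q\ge2$. Let $\cB$ be the family of $k$-colored graphs on $q$ vertices that the tester of $\cQ$ accepts, and set
\[
\delta=1/54,\qquad M=\bigl\lceil 2q^2\delta^{-2}\log k\bigr\rceil,\qquad s=M^5 .
\]
Note that $M\ge q$, that $2q^2/M\le\delta$, and that $2q^2/s\le\delta^2$.

Let $G$ be the input, with vertex set $V$ of size $n$. If $n<s$ we read all of $G$, so assume $n\ge s$. If $G\in\cP$, then $G$ has a coloring in $\cQ$, and hence $\val(G)\ge 2/3$. If $G$ is $\epsilon$-far from $\cP$, then each of its $(k,m)$-colorings is $\epsilon$-far from $\cQ$, because recoloring one pair changes at most one pair of the underlying graph. In this case $\val(G)\le 1/3$. Our tester is the following:
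\begin{quote}
\emph{Pick a uniformly random $s$-set $S\subseteq V$, and accept if and only if $\val(G[S])\ge 1/2$.}
\end{quote}

For the analysis, fix an optimal coloring $F_S$ of $G[S]$ for every $s$-set $S$. Let $x_1,\dots,x_s$ be a uniformly random ordering of the random set $S$, and let $\chi_{ij}$ be the color of $x_ix_j$ in $F_S$. We write $x_I=(x_i)_{i\in I}$. Since $F_S$ does not depend on the ordering, \emph{permuting the indices $1,\dots,s$ does not change the joint distribution of the $x_i$ and the $\chi_{ij}$}. We refer to this fact as symmetry.

\begin{definition}\label{def:root}{\bf (Labels and root)}
Let $A,B,C\subseteq[s]$ be disjoint sets of sizes $a,b,c$, and put $R=A\cup B\cup C$. The \emph{label} of an index $i$ is $L_i=(\chi_{it})_{t\in A\setminus\{i\}}$. The \emph{root} $Z$ consists of $x_R$ together with the labels of all indices in $A\cup B$. For distinct $i,j\notin R$ put
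\begin{align*}
h_0(a,b,c)&=H(Z\mid x_R),\\
h_1(a,b,c)&=H(L_i\mid Z,x_i),\\
h_2(a,b,c)&=H(\chi_{ij}\mid Z,x_i,x_j,L_i,L_j).
\end{align*}
\end{definition}

By symmetry these entropies depend only on $a,b,c$, as the notation suggests. By (E1),
\begin{equation}\label{eq:bounds}
0\le h_0\le a(a+b)\log k,\qquad 0\le h_1\le a\log k,\qquad 0\le h_2\le\log k.
\end{equation}
For $a+b+c+q\le s$ define
\begin{align*}
D(a,b,c)={}&\bigl[h_0(a,b,c)-h_0(a,b,c+q)\bigr]\\
&+q\,\bigl[h_1(a,b,c)-h_1(a,b+q-1,c)\bigr]\\
&+\tbinom q2\bigl[h_2(a,b,c)-h_2(a+q-2,b,c)\bigr].
\end{align*}
The proof rests on two claims.

\begin{claim}\label{clm:lift}
If $a+b+c+q\le s$, then
\[
\E\val(G[S])\le\val(G)+\sqrt{D(a,b,c)/2}+q(a+b+c)/n .
\]
\end{claim}

\begin{claim}\label{clm:pin}
There are integers $a,b,c\ge0$ with $a+b+c+q\le\delta s/q$ and $D(a,b,c)\le2\delta^2$.
\end{claim}

We first deduce the theorem. Together the claims give $\E\val(G[S])\le\val(G)+2\delta$. Let $F^*$ be an optimal coloring of $G$ and put $X=\acc(F^*[S])$. Then $X\le\val(G[S])$, and by Lemma \ref{lem:var}, $X$ has mean $\val(G)$ and variance at most $\delta^2$. Therefore
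\[
\E\bigl|\val(G[S])-\val(G)\bigr|\le\E\bigl[\val(G[S])-X\bigr]+\E|X-\E X|\le3\delta=1/18 .
\]
The tester can err only if $|\val(G[S])-\val(G)|\ge1/6$. By Markov's inequality this has probability at most $1/3$. As $s=O(q^{10}\log^5k)$, it remains only to prove the claims.

\begin{proof}[\bf Proof (of Claim \ref{clm:lift})]
Put $Q=[q]$ and fix disjoint $A,B,C\subseteq[s]\setminus Q$ of sizes $a,b,c$. We build a random coloring $F$ of all of $G$ in three rounds.
\begin{enumerate}
\item Draw $z$ from the distribution of $Z$. Let $V_0$ be the set of $a+b+c$ vertices listed in $z$.
\item Independently for each $v\in V\setminus V_0$, draw a label $\ell_v$ from the distribution of $L_1$ conditioned on $(Z,x_1)=(z,v)$.
\item Independently for each pair $\{u,v\}\subseteq V\setminus V_0$, draw its color $F(uv)$ from the distribution of $\chi_{12}$ conditioned on $(Z,x_1,x_2,L_1,L_2)=(z,u,v,\ell_u,\ell_v)$. By symmetry, the order of $u$ and $v$ does not matter.
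\end{enumerate}
Call a color \emph{legal} for a pair if it is at most $m$ for an edge of $G$, and greater than $m$ for a non-edge. If a conditioning event above has probability zero, use an arbitrary label or an arbitrary legal color. Give legal colors also to the pairs that meet $V_0$. A color drawn for $uv$ in round 3 is its color in some $F_S$, so it is legal as well. Thus $F$ is always a $(k,m)$-coloring of $G$, and $\acc(F)\le\val(G)$.

Next, choose uniformly random distinct vertices $y_1,\dots,y_q\in V\setminus V_0$. Let $y_R$ be the sequence of vertices listed in $z$. We compare the two sequences
\begin{gather}
x_{R\cup Q},\quad Z,\quad L_1,\dots,L_q,\quad(\chi_{ij})_{1\le i<j\le q},\label{eq:true}\\
y_{R\cup Q},\quad z,\quad \ell_{y_1},\dots,\ell_{y_q},\quad(F(y_iy_j))_{1\le i<j\le q},\label{eq:copy}
\end{gather}
with the colors listed one at a time in a fixed order. Both $x_{R\cup Q}$ and $y_{R\cup Q}$ are uniformly random sequences of distinct vertices. Given $y_{R\cup Q}$, the root $z$ is distributed as $Z$ conditioned on $x_R=y_R$. By rounds 2 and 3 and symmetry, \eqref{eq:copy} therefore arises from \eqref{eq:true} as in Lemma \ref{lem:resample}, where we remember
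\[
x_R\ \text{ for } Z,\qquad (Z,x_i)\ \text{ for } L_i,\qquad (Z,x_i,x_j,L_i,L_j)\ \text{ for }\chi_{ij}.
\]
The corresponding entropies $H(Y_t\mid U_t)$ are $h_0(a,b,c)$, $h_1(a,b,c)$ and $h_2(a,b,c)$. To bound $\Delta$, we need a lower bound on the entropy of each entry of \eqref{eq:true} given all earlier entries. In each case we \emph{move the indices of $Q$ that the entry does not involve into one of $C$, $B$, $A$}.
\begin{itemize}
\item For $Z$, move $Q$ into $C$. This gives $H(Z\mid x_{R\cup Q})=h_0(a,b,c+q)$.
\item For $L_i$, move $Q\setminus\{i\}$ into $B$. The label $L_i$ is unchanged, and the new root together with $x_i$ determines all earlier entries. By (E2), the entropy is at least $h_1(a,b+q-1,c)$.
\item For $\chi_{ij}$, move $Q\setminus\{i,j\}$ into $A$, obtaining a set $A'$. The new root, $x_i$, $x_j$ and the new labels of $i$ and $j$ determine $x_{R\cup Q}$ and the color of every pair in $A\cup B\cup Q$ that meets $A'$. These include all earlier entries, since $\{i,j\}$ is the only pair in $Q$ that misses $A'$. By (E2), the entropy is at least $h_2(a+q-2,b,c)$.
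\end{itemize}
Summing over the entries, we get $\Delta\le D(a,b,c)$.

Now consider the event that the last $\binom q2$ entries form a member of $\cB$. In \eqref{eq:true} it has probability $\E\acc(F_S)=\E\val(G[S])$, and in \eqref{eq:copy} it has probability $\E\acc(F[V\setminus V_0])$. A random $q$-subset of $V$ meets $V_0$ with probability at most $q(a+b+c)/n$, so
\[
\acc(F[V\setminus V_0])\le\acc(F)+q(a+b+c)/n\le\val(G)+q(a+b+c)/n .
\]
The claim follows from Lemma \ref{lem:resample}.
\end{proof}

\begin{proof}[\bf Proof (of Claim \ref{clm:pin})]
Take $a=(q-2)\alpha$, $b=(q-1)\beta$ and $c=q\gamma$, where $\alpha,\beta,\gamma$ are independent uniformly random integers with
\[
0\le\alpha<M,\qquad 0\le\beta<M^2,\qquad 0\le\gamma<M^4 .
\]
We always have $a\le qM$, $a+b\le qM^2$ and $a+b+c+q\le2qM^4\le\delta s/q$. The first bracket in $D(a,b,c)$ telescopes when summed over $\gamma$, the second when summed over $\beta$, and the third when summed over $\alpha$. So by \eqref{eq:bounds},
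\[
\E D(a,b,c)\le\frac{q^2M^3\log k}{M^4}+q\cdot\frac{qM\log k}{M^2}+\binom q2\frac{\log k}{M}\le\frac{3q^2\log k}{M}\le2\delta^2 .
\]
Some choice of $a,b,c$ does at least as well as the average.
\end{proof}

\section{Proofs of the Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:resample}}

Let $P$ and $P'$ be the distributions of the two sequences. For $y=(y_0,\dots,y_N)$ with $P(y)>0$,
\[
\frac{P(y)}{P'(y)}=\prod_{t=1}^N\frac{\Prob(Y_t=y_t\mid Y_0=y_0,\dots,Y_{t-1}=y_{t-1})}{\Prob\bigl(Y_t=y_t\mid U_t=u_t(y_0,\dots,y_{t-1})\bigr)},
\]
and all these probabilities are positive. Taking logarithms and averaging with respect to $P$ gives $\sum_yP(y)\log\frac{P(y)}{P'(y)}=\Delta$. Now apply (E3). \qed

\subsection{Proof of Lemma \ref{lem:var}}

The mean is $\acc(F)$ because a random $q$-subset of $S$ is a uniformly random $q$-subset of $V(F)$. For the variance, choose two independent uniformly random $q$-sets, either inside $S$ or inside $V(F)$. The probability that both induce members of $\cB$ is $\E[\acc(F[S])^2]$ in the first experiment and $\acc(F)^2$ in the second. In either experiment the two sets intersect with probability at most $q^2/s$. Conditioned on being disjoint, they form a uniformly random pair of disjoint $q$-subsets of $V(F)$. So both probabilities lie within $q^2/s$ of the same number, and they differ by at most $2q^2/s$. \qed

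\section{Two Extensions}\label{sec:ext}

\begin{remark}{\bf (Directed certificates)}
In \cite{LV} a certificate may give different colors to $(u,v)$ and $(v,u)$. To cover this, let $\chi_{ij}$ record the colors of both $(x_i,x_j)$ and $(x_j,x_i)$, and draw the two colors of a pair together in round 3. The proof is otherwise unchanged, with $k^2$ in place of $k$ in the bounds.
\end{remark}

\begin{remark}{\bf (Hypergraphs)}
For $d$-uniform hypergraphs, whose certificates color the $d$-sets, Karpinski and Mark\'o \cite{KM2} bound the loss by a tower of height linear in $d$. For fixed $d$ and $q\ge d$, our argument gives query complexity $(q\log k)^{O_d(1)}$. Only the two claims need to be adapted, as follows.

Replace $C,B,A$ by disjoint sets $A_0,\dots,A_d$ of sizes $a_0,\dots,a_d$ and with union $R$, and put $T_j=A_{j+1}\cup\dots\cup A_d$. For a set $J$ of $j\le d$ indices outside $R$, let $Y_J$ list the colors of the $d$-subsets of $J\cup T_j$. Let $U_J$ consist of $x_{R\cup J}$ and all $Y_I$ with $I\subsetneq J$. Put $h_j=H(Y_J\mid U_J)$, so that $0\le h_j\le(d+|T_j|)^d\log k$.

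To build $F$, first draw $x_R$. Then go through the sets of at most $d$ other vertices by increasing size, and draw a list for each from the distribution of $Y_J$ given $U_J$, with the set placed at the indices $J$. By symmetry the placement does not matter. The list of a $d$-set is its color. Events of probability zero and $d$-sets that meet $x_R$ are treated as before.

Apply Lemma \ref{lem:resample} to $x_{R\cup Q}$ followed by the lists $Y_J$ with $J\subseteq Q$ and $|J|\le d$, ordered by size. For the entry $Y_J$ with $|J|=j$, move $Q\setminus J$ into $A_j$. This leaves $Y_J$ unchanged, and adds $Q\setminus J$ to $R$ and to every $T_i$ with $i<j$. Each earlier $Y_I$ has $|I\cap J|<j$, so it is part of the new $Y_{I\cap J}$. Hence Claim \ref{clm:lift} holds with $|R|$ in place of $a+b+c$ and
\[
D=\sum_{j=0}^d\binom qj\bigl[h_j(a_0,\dots,a_d)-h_j(a_0,\dots,a_j+q-j,\dots,a_d)\bigr].
\]
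For $j=d,d-1,\dots,0$ set
\[
N_j=\bigl\lceil(d+1)q^d(d+qN_{j+1}+\dots+qN_d)^d\,\delta^{-2}\log k\bigr\rceil,
\]
and take $a_j=(q-j)\alpha_j$ with independent uniform $\alpha_j\in\{0,\dots,N_j-1\}$. The $j$th term of $D$ telescopes in $\alpha_j$, so $\E D\le\delta^2$. Since $|R|+q\le q(N_0+\dots+N_d)$, the proof goes through with $s=\lceil q^2\delta^{-2}(N_0+\dots+N_d)\rceil$.
\end{remark}

\end{document}
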